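\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{The number of triple systems with independent neighborhoods that are not semi-bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triple system has independent neighborhoods if, for every pair $u,v$, the vertices that complete $uv$ to an edge span no edge. It is semi-bipartite if some vertex set meets every edge in exactly two points. Balogh and Mubayi proved that, among the triple systems on $[n]$ with independent neighborhoods, the proportion that are not semi-bipartite is $\Omega(2^{-4n})$ and $O(2^{-n/10})$. We determine this proportion up to a factor $1+o(1)$. It is $2^{-4n/3+(1+o(1))\log_2^2n}$, and almost every exception becomes semi-bipartite when one edge is deleted.

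We also give asymptotic formulas for the number of these systems that need any fixed number of deletions, and for the number that are not $2$-colorable. For every $1\le d=o(n^3)$ we find the exponential rate of the proportion that need at least $d$ deletions.
\end{abstract}

\section{Introduction}

Many families defined by a local condition consist almost entirely of objects with a simple global structure. The first example is the theorem of Erd\H os, Kleitman and Rothschild \cite{EKR} that a typical triangle-free graph is bipartite. Given such a theorem, one would like to count and describe the exceptions. Pr\"omel, Schickinger and Steger \cite{PSS} showed that almost every non-bipartite triangle-free graph can be made bipartite by removing one vertex. In this paper we count and describe the exceptions to a hypergraph version of the Erd\H os--Kleitman--Rothschild theorem.

For a fixed triple system (or $3$-graph) $F$, Nagle and R\"odl \cite{NR} showed that there are $2^{\mathrm{ex}(n,F)+o(n^3)}$ $F$-free $3$-graphs on $[n]$. The container method \cite{BMS,ST} now gives such estimates, and approximate structure theorems, in great generality. Exact structure requires further arguments. These were supplied by Person and Schacht \cite{PS} for the Fano plane, and by Balogh and Mubayi for the extended triangle \cite{BM2} and for the condition studied here \cite{BM}.

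The \emph{neighborhood} of a pair $uv$ in a $3$-graph $\HH$ is $\{w:uvw\in\HH\}$. All neighborhoods are independent precisely when $\HH$ has no copy of
$$T_5=\{123,124,125,345\}.$$
A triple is \emph{consistent} with an ordered partition $(X,Y)$ if it has two points in $X$ and one in $Y$. We call $\HH$ \emph{semi-bipartite} if all its edges are consistent with one partition. Such $3$-graphs are $T_5$-free. F\"uredi, Pikhurko and Simonovits \cite{FPS} proved the conjecture of Mubayi and R\"odl \cite{MR} that for large $n$ the largest $T_5$-free $3$-graph is of this form.

Let $I(n)$ and $S(n)$ count the $T_5$-free and the semi-bipartite $3$-graphs on $[n]$. The main theorem of \cite{BM} is that, for some constant $C$,
\begin{equation}\label{old}
2^{-4n}<\frac{I(n)}{S(n)}-1<C\,2^{-n/10}.
\end{equation}
We know of no later improvement of either bound. We replace them by an asymptotic formula. All logarithms are to base $2$. Put
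$$\phi_r(m)=\sum_{j=0}^m\binom mj2^{-r\binom j2},\qquad
\kappa_s(n)=\begin{cases}2^s&n\equiv0\pmod3,\\ 2^{2s/3}&n\equiv1\pmod 3,\\ 2^{s/3}(2^{s+1}+1)/3&n\equiv2\pmod3.\end{cases}$$
Thus $\phi_1(m)$ is the expected number of independent sets in the random graph $G(m,1/2)$.

\begin{theorem}\label{main}
As $n\to\infty$,
$$\frac{I(n)}{S(n)}-1\ \sim\ \kappa_2(n)\,\frac{n^3}{27}\,\phi_1(\lfloor 2n/3\rfloor)^2\,2^{-4n/3}
\ =\ 2^{-4n/3+\log^2n-2\log n\log\log n+O(\log n)}.$$
Almost all $T_5$-free $3$-graphs on $[n]$ that are not semi-bipartite can be made semi-bipartite by deleting one edge.
\end{theorem}

More generally, let $D_\HH$ be the least number of edges whose deletion makes $\HH$ semi-bipartite. Let $I_d(n)$ and $I_{\ge d}(n)$ count the $T_5$-free $\HH$ on $[n]$ with $D_\HH=d$ and with $D_\HH\ge d$. For $d\ge1$, let $\sigma=\sigma(d)$ be the least positive integer with $\binom\sigma2\ge d$.

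\begin{theorem}\label{fixed}
For every fixed $d\ge1$,
\begin{equation}\label{formula}
\frac{I_d(n)}{S(n)}\sim\frac{2\kappa_\sigma(n)}{\sigma!}\Big(\frac n3\Big)^{\sigma+1}2^{-2\sigma n/3}\sum_\Gamma\prod_{v=1}^\sigma\phi_{\deg_\Gamma(v)}(\lfloor 2n/3\rfloor),
\end{equation}
where $\Gamma$ runs over the graphs on $[\sigma]$ with $d$ edges.
\end{theorem}

Next we let $d$ grow. Put $b_0=\lfloor n/3\rfloor$. For an integer $s=qb_0+r\ge0$ with $0\le r<b_0$, let $M(s)=q\binom{b_0}2+\binom r2$. Define
$$B(t,d)=\sum_{j\ge d}\binom tj,\qquad
J(d)=J_n(d)=\min_{s:\,M(s)\ge d}\Big\{\frac{2sn}3-\log B(M(s),d)\Big\}.$$

\begin{theorem}\label{tail}
For every $\zeta>0$ there is a $\delta>0$ such that for large $n$ and all $1\le d\le\delta n^3$,
$$2^{-(1+\zeta)J(d)}\le \frac{I_{\ge d}(n)}{S(n)}\le2^{-(1-\zeta)J(d)}.$$
In particular, this ratio is $2^{-(2/3+o(1))\sigma(d)n}$ if $1\le d=o(n^2)$, and it is $15^{-(1+o(1))d}$ if $d/n^2\to\infty$ and $d=o(n^3)$.
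\end{theorem}

The restriction $d\le\delta n^3$ cannot be dropped (see Section~\ref{lowtail}), and we do not determine the rate for larger $d$. Our last result concerns the much rarer systems in which every $2$-coloring of the vertices leaves a monochromatic edge. Let $a_0$ be the integer nearest to $2n/3$.

\begin{theorem}\label{color}
The number of $T_5$-free $3$-graphs on $[n]$ that are not $2$-colorable is
$$(\rho(n)+o(1))\,\frac{n^3}{162}\Big(\frac78\Big)^{\binom{a_0}2}S(n),$$
where $\rho(n)=2/3$ if $n\equiv2\pmod3$, and $\rho(n)=1$ otherwise.
\end{theorem}

\section{Broad proof structure}

Apart from standard inequalities, we quote only the following approximate structure theorem.

\begin{theorem}[Balogh--Mubayi {\cite[Theorem 2]{BM}}]\label{stab}
For each $\eta>0$ there is a $\nu>0$ such that, for large $n$, fewer than $2^{(1-\nu)2n^3/27}$ $T_5$-free $3$-graphs $\HH$ on $[n]$ have $D_\HH>\eta n^3$.
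\end{theorem}

We fix constants
$$1\gg\eps\gg\alpha\gg\theta\gg\mu\gg\delta\gg1/n,$$
each sufficiently small in terms of the earlier ones. For Theorem~\ref{fixed} we take $\eps\ll1/d$, and for Theorem~\ref{tail} we take $\eps\ll\zeta$. Implied constants never depend on $\delta$.

For a partition $P=(X,Y)$ of $[n]$ we write $a=|X|$ and $b=|Y|$, and we let $N_a=\binom a2(n-a)$ be the number of consistent triples. We call $P$, and also $a$, \emph{balanced} if $|b-n/3|\le\mu n$. Let $L_X(x,y)$ be the part of the neighborhood of $xy$ that lies in $X$.

\begin{definition}
A pair $xy\in X\times Y$ is \emph{light} if $|L_X(x,y)|\le\alpha n$. An edge $xyz$ with $x\in X$ and $y,z\in Y$ is \emph{tame} if both $xy$ and $xz$ are light. Every other inconsistent edge is \emph{wild}. A partition is \emph{good} for $\HH$ if it is balanced and each vertex lies in at most $\mu n^2$ wild edges.
\end{definition}

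\begin{theorem}\label{good}
All but $2^{-\Omega(n^3)}S(n)$ of the $T_5$-free $3$-graphs on $[n]$ have a good partition.
\end{theorem}

Section~\ref{prelim} collects some estimates, Section~\ref{lower} gives the lower bounds, and Section~\ref{secgood} proves Theorem~\ref{good}. The upper bounds are proved in Section~\ref{upper}. There we fix a good partition and its inconsistent edges, and estimate the probability that a random set of consistent triples is compatible with them. Wild edges cost a factor $2^{-\Omega(n^2)}$. Tame edges are paid for through their light pairs, each of which costs about $2^{-2n/3}$. Since $s$ light pairs can support $\binom s2$ tame edges, this explains the role of $\sigma(d)$.

Several ideas come from \cite{BM}. The wild edges that meet both parts are the rich edges of that paper, we use its shadow graphs, and Section~\ref{secgood} adapts its lower-density argument. Summing over the inconsistent edges first is familiar from work on sparse graphs \cite{OPT,BMSW,JPP}. Unlike \cite{BM}, we use no induction on $n$, and our partitions need not minimize the number of inconsistent edges.

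\section{Preliminaries}\label{prelim}

Let $h$ be the binary entropy function. We use the bound $\sum_{i\le xm}\binom mi\le2^{h(x)m}$ for $x\le1/2$, and Chernoff's inequality $\PP(\mathrm{Bin}(m,1/2)\le m/4)\le e^{-m/8}$. Once $(X,Y)$ is given, probabilities refer to a uniformly random set $\RR$ of consistent triples. Note that the links in $\RR$ of the vertices of $Y$ are independent random graphs on $X$.

\subsection{Estimates on $S(n)$}

Call $\RR$ \emph{rigid} if, for every $j$, moving any $j$ vertices to the opposite part makes at least $jn^2/200$ edges of $\RR$ inconsistent.

\begin{lemma}\label{rigid}
Let $X,Y\subset[n]$ be disjoint sets whose sizes $a,b$ are within $n/100$ of $2n/3$ and $n/3$ respectively. Then $\RR$ is rigid with probability $1-2^{-\Omega(n^2)}$.
\end{lemma}

\begin{proof}
Move $i$ vertices of $X$ and $l$ of $Y$, where $i+l=j$, and count the consistent triples that become inconsistent. A moved vertex of $Y$ lies in $\binom i2+\binom{a-i}2\ge a^2/5$ of them, and an unmoved one in at least $i(a-1)/2$. So there are at least $\max\{la^2,iab\}/5\ge jab/10\ge jn^2/50$ such triples. By Chernoff's inequality, the failure probability is at most $\sum_{j\ge1}n^je^{-jn^2/400}$.
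\end{proof}

Put $Z=\sum_a\binom na2^{N_a}$ and $\pi_a=\binom na2^{N_a}/Z$.

\begin{lemma}\label{Sn}
We have $S(n)\le Z$ and $S(n)\sim Z=2^{2n^3/27+O(n^2)}$. If $g>0$ and $g(a+1)/g(a)=\Theta(1)$ uniformly over balanced $a$, then
$$\sum_{a\ \mathrm{balanced}}\pi_ag(a)\sim\rho(n)g(a_0)+(1-\rho(n))g(a_0+1).$$
Also $\pi_{a_0}\sim\rho(n)$.
\end{lemma}

\begin{proof}
The number $Z$ counts the pairs $(P,\RR)$. Unbalanced partitions contribute $2^{-\Omega(n^3)}Z$, and a rigid $\RR$ determines $P$. So the first assertion follows from Lemma~\ref{rigid}. Next,
\begin{equation}\label{diff}
N_{a+1}-N_a=\frac a2(2n-3a-1).
\end{equation}
If $n\not\equiv2\pmod3$, then $N_a$ is maximized only at $a_0$. Otherwise it is maximized at $a_0$ and $a_0+1$, and $\binom n{a_0}=2\binom n{a_0+1}$. In the balanced range, each step away from the maximum lowers $N_a$ by at least $n/4$ and changes $\binom nag(a)$ by a bounded factor. Hence the other terms are negligible.
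\end{proof}

\subsection{Estimates on $\phi_r$ and $J$}

\begin{lemma}\label{phi}
Fix an integer $r\ge1$, let $m\to\infty$, and put $\lambda=\log m$. Let $\xi$ be a random variable with $\PP(\xi=j)=\binom mj2^{-r\binom j2}/\phi_r(m)$. There is an integer $j_r=(\lambda-\log\lambda)/r+O(1)$ such that $\PP(|\xi-j_r|=i)\le2^{1-\binom i2}$ for all $i\ge0$. Moreover,
$$\log\phi_r(m)=\frac{\lambda^2}{2r}-\frac{\lambda\log\lambda}r+O(\lambda)\qquad\text{and}\qquad\phi_r(m+1)\sim\phi_r(m).$$
\end{lemma}

\begin{proof}
The ratio of term $j+1$ to term $j$ in $\phi_r(m)$ is $\frac{m-j}{j+1}2^{-rj}$, and it at least halves when $j$ increases by one. Let $j_r$ be the first $j$ for which it is at most $1$. Then $j_r$ has the stated size, and the terms with index $j_r\pm i$ are at most $2^{-\binom i2}$ times the term with index $j_r$. This gives the probability bound. It also gives $\log\phi_r(m)=j_r\lambda-j_r\log j_r-rj_r^2/2+O(\lambda)$, which is the stated estimate. Finally, Pascal's identity yields $\phi_r(m+1)/\phi_r(m)=1+\EE\,2^{-r\xi}\to1$.
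\end{proof}

The definition of $J(d)$ makes sense for all integers $d$. Since $M(s)\le sn/6$,
\begin{equation}\label{half}
\frac{2sn}3-\log B(M(s),d)\ge\frac{sn}2.
\end{equation}
Thus $J(d)=0$ for $d\le0$, and $J(d)\ge n$ for $d\ge1$.

\begin{lemma}\label{J}
(i) $J(d+d')\le J(d)+J(d')$ for all integers $d,d'$.\\
(ii) $d\log15\le J(d)\le2n\sqrt d+5d$ for $d\ge0$.\\
(iii) $J(d)\sim2\sigma(d)n/3$ if $1\le d=o(n^2)$, and $J(d)\sim d\log15$ if $d/n^2\to\infty$.
\end{lemma}

\begin{proof}
(i) As $M(s)=\sum_{i=0}^{s-1}(i\bmod b_0)$, we have $M(s+s')\ge M(s)+M(s')$. Also $B(t,d)$ is nondecreasing in $t$, and $B(t+t',d+d')\ge B(t,d)B(t',d')$.

(ii) The lower bound follows from $B(t,d)\le16^t15^{-d}$ and $2sn/3\ge4M(s)$. For the upper bound, write $d=q\binom{b_0}2+d_1$ with $0\le d_1<\binom{b_0}2$. The least $s$ with $M(s)\ge d$ satisfies $s\le qb_0+3\sqrt{d_1}\le7d/n+3\sqrt d$, and $J(d)\le2sn/3$.

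(iii) Let $1\le d=o(n^2)$. Then $J(d)\le2\sigma n/3$, so the minimizing $s$ is $o(n)$ by \eqref{half}. Hence $M(s)=\binom s2=o(sn)$ and $s\ge\sigma$, which proves the first claim. If $d/n^2\to\infty$, take a multiple $s$ of $b_0$ with $M(s)\sim16d/15$. Then $2sn/3\sim4M(s)$, and
$$J(d)\le\big(4-h(1/16)+o(1)\big)M(s)=(1+o(1))\,d\log15.\qedhere$$
\end{proof}

\section{Lower bounds in Theorems \ref{main}--\ref{color}}\label{lower}

Suppose that no edge of $\HH$ lies inside $X$ or inside $Y$. A pair within one part has its neighborhood in the other part, so that neighborhood is independent. Every edge meets both parts, and therefore:
\begin{quote}
$(*)$ If the neighborhood of a pair contains an edge, then the pair belongs to $X\times Y$, and it lies in both a consistent edge and an inconsistent edge.
\end{quote}

\subsection{A fixed number of inconsistent edges}

For $x\in X$ and a graph $\Gamma$ with vertices in $Y$, put $\TT(x,\Gamma)=\{xyz:yz\in\Gamma\}$.

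\begin{lemma}\label{star}
Fix $s$, and let $\Gamma$ have $s$ vertices, of degrees $r_1,\dots,r_s\ge1$. Uniformly over balanced partitions,
$$\PP\big(\RR\cup\TT(x,\Gamma)\text{ is $T_5$-free}\big)\sim2^{-s(a-1)}\prod_{i=1}^s\phi_{r_i}(a-1).$$
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_s$ be the vertices of $\Gamma$, and put $m=a-1$. The sets $A_i=L_X(x,y_i)$ are independent uniformly random subsets of $X-x$. By $(*)$, only the neighborhoods of the pairs $xy_i$ can contain an edge. Such an edge avoids $x$, so it is consistent. Thus $\RR\cup\TT(x,\Gamma)$ is $T_5$-free if and only if $A_i$ is independent in the link of $y_k$ whenever $y_iy_k\in\Gamma$. The triples forbidden by this condition avoid $x$, so the probability in question is $2^{-sm}\Sigma$, where
$$\Sigma=\sum_{A_1,\dots,A_s\subset X-x}2^{-f(A_1,\dots,A_s)},\qquad
f=\sum_{k=1}^s\Big|\bigcup_{i:\,y_iy_k\in\Gamma}\binom{A_i}2\Big|.$$
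Since $f\le\sum_ir_i\binom{|A_i|}2$, we have $\Sigma\ge\prod_i\phi_{r_i}(m)$.

For the other direction, let $A_i^*=A_i-(A_1\cup\dots\cup A_{i-1})$, $p_i=|A_i^*|$ and $l_i=|A_i|-p_i$. A pair in $A_i$ that meets $A_i^*$ lies in no earlier set, so $f\ge\sum_i\big(r_i\binom{p_i}2+p_il_i\big)$. Fix $p_1,\dots,p_s$ with sum $p$, and choose the sets in order. There are at most $\binom m{p_i}\binom p{l_i}$ choices for $A_i$ with a given $l_i$. Summing over the $l_i$ gives
$$\Sigma\le\sum_{p_1,\dots,p_s}\prod_i\binom m{p_i}2^{-r_i\binom{p_i}2}(1+2^{-p_i})^p
=\prod_i\phi_{r_i}(m)\cdot\EE\prod_i(1+2^{-\xi_i})^{\xi_1+\dots+\xi_s}.$$
Here the $\xi_i$ are independent and distributed as in Lemma~\ref{phi}, with $r=r_i$. Let $\lambda=\log m$ and $w=\max_i|\xi_i-j_{r_i}|$. If $w\le\lambda^{2/3}$, then $\sum_i\xi_i=O(\lambda)$ and $2^{-\xi_i}\le m^{-1/(2s)}$, so the product inside the expectation is $1+o(1)$. The other values of $w$ contribute at most $\sum_{w>\lambda^{2/3}}2s\,2^{-\binom w2}2^{O(\lambda+w)}=o(1)$.
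\end{proof}

Fix $d\ge1$. Let $W_d$ count the quadruples $(P,x,\Gamma,\RR)$ in which $P$ is balanced, $\Gamma$ has $\sigma$ vertices and $d$ edges, and $\RR\cup\TT(x,\Gamma)$ is $T_5$-free. Such a $\Gamma$ has no isolated vertex, because $d>\binom{\sigma-1}2$. By Lemma~\ref{star},
$$\frac{W_d}Z\sim\sum_{a\ \mathrm{balanced}}\pi_a\,a\binom{n-a}\sigma2^{-\sigma(a-1)}\sum_\Gamma\prod_{v=1}^\sigma\phi_{\deg_\Gamma(v)}(a-1),$$
with the inner sum as in \eqref{formula}. The definition of $\kappa_\sigma$ says that
$$\rho(n)2^{-\sigma(a_0-1)}+(1-\rho(n))2^{-\sigma a_0}=\kappa_\sigma(n)2^{-2\sigma n/3}.$$
So Lemmas~\ref{Sn} and \ref{phi} show that $W_d/S(n)$ is asymptotic to the right side of \eqref{formula}.

By Lemma~\ref{rigid}, only $2^{-\Omega(n^2)}Z$ of the quadruples have a non-rigid $\RR$. In each of the others, $P$ is the unique partition with at most $d$ inconsistent edges. These quadruples therefore give distinct $3$-graphs with $D_\HH=d$, and
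\begin{equation}\label{lowfixed}
I_d(n)\ge(1-o(1))W_d.
\end{equation}

\subsection{Many inconsistent edges}\label{lowtail}

Let $1\le d\le\delta n^3$, and let $s=qb_0+r$ attain the minimum in $J=J(d)$. Lemma~\ref{J} and \eqref{half} give $J\le6\delta n^3$ and $s\le2J/n$, so $q+1\le50\delta n$. If $J<2n/\eps$, then $s$ and $d$ are bounded, and the lower bound in Theorem~\ref{tail} follows from \eqref{lowfixed} and Lemma~\ref{J}(iii). Assume that $J\ge2n/\eps$.

Fix a partition with $b=b_0$. By \eqref{diff} it maximizes $N_a$, so $S(n)\le2^{n+N_a}$. Choose $x_1,\dots,x_{q+1}\in X$. Let $G$ be a graph that joins $x_1,\dots,x_q$ to all of $Y$ and $x_{q+1}$ to $r$ vertices of $Y$. Form $\HH=\TT\cup\RR$, where
\begin{itemize}
\item $\TT$ consists of at least $d$ of the $M(s)$ triples $xyz$ with $x\in X$ and $xy,xz\in G$;
\item $\RR$ is a set of consistent triples, none containing a pair of $G$, whose restriction to $[n]-\{x_1,\dots,x_{q+1}\}$ is rigid.
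\end{itemize}
By $(*)$, $\HH$ is $T_5$-free. Consider another partition, in which $j$ vertices of $Y$ have changed sides. At most $j(q+1)n\le jn^2/200$ edges of $\TT$ become consistent, while at least $jn^2/200$ edges of $\RR$ become inconsistent. Hence $D_\HH=|\TT|\ge d$.

At most $s(a-1)\le2sn/3$ consistent triples contain a pair of $G$. By Lemma~\ref{rigid},
$$I_{\ge d}(n)\ge B(M(s),d)\,2^{N_a-2sn/3-1}\ge2^{-J-n-1}S(n)\ge2^{-(1+\eps)J}S(n).$$

\medskip\noindent{\bf Remark.} The complete $4$-partite $3$-graph with nearly equal parts is $T_5$-free and has $(1/16+o(1))n^3$ edges. No partition makes all four triples of a $4$-set consistent. By averaging and Chernoff bounds, almost all subgraphs of this $3$-graph have $D_\HH\ge(1/128-o(1))n^3$. For $d=\lfloor n^3/129\rfloor$ this gives $I_{\ge d}(n)/S(n)\ge2^{-(5/432+o(1))n^3}>2^{-3d/2}$. As $J(d)\ge d\log15$, the estimate of Theorem~\ref{tail} fails for this $d$.

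\subsection{An edge inside one part}\label{lowcolor}

Put $c=\log(8/7)<1/5$. Let $e$ be a triple inside $X$ or inside $Y$. A \emph{block} of $e$ is a set $\{uvw:w\in e\}$ of three consistent triples, where the pair $uv$ is disjoint from $e$. The blocks of $e$ are pairwise disjoint. Their number $\beta(e)$ is $(a-3)b$ if $e\subset X$, and $\binom a2$ if $e\subset Y$. Let $K_e$ be the event that $\RR$ contains no block of $e$, so that $\PP(K_e)=2^{-c\beta(e)}$.

A block and $e$ form a $T_5$, so $K_e$ is necessary for $\RR\cup\{e\}$ to be $T_5$-free. For $e\subset Y$ it is also sufficient, because a pair in $Y$ then has at most one neighbor and a pair in $X\times Y$ has its neighborhood in $X$. Hence the number of triples $(P,e,\RR)$ with $P$ balanced, $e\subset Y$ and $\RR\cup\{e\}$ $T_5$-free is
$$V=\sum_{a\ \mathrm{balanced}}\binom na\binom{n-a}32^{\psi_Y(a)},\qquad\text{where }\psi_Y(a)=N_a-c\binom a2.$$
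The difference $\psi_Y(a+1)-\psi_Y(a)=a(2n-3a-1-2c)/2$ has absolute value at least $ca$, and it is positive exactly when $a<a_0$. So the term $a_0$ dominates, and
\begin{equation}\label{V}
V\sim\rho(n)\frac{n^3}{162}\Big(\frac78\Big)^{\binom{a_0}2}S(n).
\end{equation}

Fix $P$ and $e\subset Y$, and condition on $K_e$. The link on $X$ of each $y\in Y$ is then a binomial random graph with edge probability $1/2$ or $3/7$, and the links of the vertices of $Y-e$ are independent. By a union bound, with probability $1-o(1)$ none of these $b$ links has an independent set of size at least $a/2$, and every pair not contained in $Y$ has at least two neighbors.

The second property shows that $\RR\cup\{e\}$ determines $P$ and $e$. The first shows that it is not $2$-colorable. Indeed, some color occupies at least half of $X$, so every vertex of $Y$ must take the other color, and then $e$ is monochromatic. This gives $(1-o(1))V$ distinct $3$-graphs, as required for Theorem~\ref{color}.

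\section{Proof of Theorem \ref{good}}\label{secgood}

\subsection{Lower-density}

Put $\gamma=\mu/4$, and let $(X_0,Y_0)$ be a partition with $||Y_0|-n/3|\le\gamma n$. Call a set $\RR$ of consistent triples \emph{lower-dense} if it has the following properties.
\begin{enumerate}
\item[(i)] If $G_1\subset\binom{X_0}2$ and $G_2\subset X_0\times Y_0$ each have at least $\gamma n^2$ edges, then there are disjoint $uu'\in G_1$ and $xy\in G_2$ with $xyu,xyu'\in\RR$.
\item[(ii)] If $G_1\subset\binom{X_0}2$ and $G_2\subset\binom{Y_0}2$ each have at least $\gamma n^2$ edges, then there are $xx'\in G_1$ and $yy'\in G_2$ with $xx'y,xx'y'\in\RR$.
\item[(iii)] If $Y'\subset Y_0$ and the sets $A_z\subset X_0$ $(z\in Y')$ all have size at least $\gamma n$, then $xx'z\in\RR$ for some $z\in Y'$ and $x,x'\in A_z$.
\item[(iv)] Fewer than $\gamma n$ vertices of $Y_0$ have degree less than $\gamma n^2$ in $\RR$.
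\end{enumerate}

\begin{lemma}\label{dense}
The probability that $\RR$ is not lower-dense is $2^{-\Omega(n^3)}$.
\end{lemma}

\begin{proof}
There are $2^{O(n^2)}$ choices for the graphs and sets involved, so it suffices to treat one choice. In (i) and (ii) there are at least $\gamma^2n^4/2$ ways to pick disjoint edges of $G_1$ and $G_2$. Each asks for two triples, and each triple is asked for at most $2n$ times. We can therefore greedily select $\gamma^2n^3/8$ of them that share no triples. They all fail with probability at most $(3/4)^{\gamma^2n^3/8}$. A failure of (iii) requires $\Omega(n^3)$ specified triples to be absent. For (iv), apply Chernoff's inequality to the independent degrees of $\lceil\gamma n\rceil$ specified vertices.
\end{proof}

\subsection{Moving the bad vertices}

A partition with $||Y_0|-n/3|>\gamma n$ has $(2/27-\Omega(1))n^3$ consistent triples. Together with Lemma~\ref{dense}, this gives a $c_1=c_1(\gamma)>0$ such that at most $2^{(2/27-c_1)n^3}$ pairs $((X_0,Y_0),\RR)$ violate the size condition or lower-density. Choose $0<\eta\le\gamma^2/3$ with $h(\eta)\le c_1/2$. There are at most $2^{h(\eta)n^3}$ ways to add up to $\eta n^3$ inconsistent edges to such a pair.

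By Theorem~\ref{stab} and Lemma~\ref{Sn}, all but $2^{-\Omega(n^3)}S(n)$ of the $T_5$-free $\HH$ therefore have a partition $(X_0,Y_0)$ with $||Y_0|-n/3|\le\gamma n$, with at most $\eta n^3$ inconsistent edges, and whose consistent edges are lower-dense. We find a good partition for every such $\HH$.

Split the link of a vertex $v$ into $L_1(v)\subset\binom{X_0}2$, $L_2(v)\subset X_0\times Y_0$ and $L_3(v)\subset\binom{Y_0}2$. Define
$$Y=\{v:|L_1(v)|\ge\gamma n^2\},\qquad X=[n]-Y,\qquad\Delta=Y\triangle Y_0.$$
Counting inconsistent edges gives $|Y-Y_0|\le3\eta n/\gamma\le\gamma n$, and (iv) gives $|Y_0-Y|\le\gamma n$. So $|\Delta|\le2\gamma n$ and $(X,Y)$ is balanced. Fix a vertex $v$. At most $2\gamma n^2$ edges through $v$ have another vertex in $\Delta$. It remains to show that at most $2\gamma n^2$ of the other edges through $v$ are wild with respect to $(X,Y)$.

Suppose that $v\in Y$. The inconsistent edges in question come from $L_2(v)\cup L_3(v)$. If $|L_2(v)|\ge\gamma n^2$, then (i), applied to $L_1(v)$ and $L_2(v)$, puts an edge $vuu'$ in the neighborhood of a pair $xy$. If $|L_3(v)|\ge\gamma n^2$, then (ii) puts an edge $vyy'$ in the neighborhood of a pair $xx'$. Both are impossible.

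Suppose that $v\in X$. Then $|L_1(v)|<\gamma n^2$. The remaining wild edges have the form $vyz$, where $y,z\in Y\cap Y_0$ and $vy$ is not light. Let $Y'$ be the set of all $z$ that occur in this way. For each $z\in Y'$ choose a corresponding $y$, and put $A_z=L_X(v,y)\cap X_0$. Then $|A_z|\ge\alpha n-2\gamma n\ge\gamma n$. The set $A_z\cup\{z\}$ lies in the neighborhood of $vy$, so it is independent. By (iii), $|Y'|<\gamma n$, and so there are at most $\gamma n^2$ such edges. \qed

\section{Upper bounds in Theorems \ref{main}--\ref{color}}\label{upper}

Fix a balanced partition $P=(X,Y)$, and consider the $T_5$-free $3$-graphs for which $P$ is good. The \emph{weight} of a family of these $3$-graphs is its size divided by $2^{N_a}$. If a family has weight at most $w$ for every $P$, then it has at most $wZ$ members in total. We write $\HH=\RR\cup\TT\cup\QQ$, where $\RR$, $\TT$ and $\QQ$ are the consistent, tame and wild edges. Whether a pair is light depends only on $\RR$.

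\subsection{The wild edges}

Throughout, $\QQ$ ranges over the sets of inconsistent triples with maximum degree at most $\mu n^2$. Let $F_\QQ$ be the event that $\RR\cup\QQ$ is $T_5$-free and all members of $\QQ$ are wild in it.

\begin{lemma}\label{wild}
$\displaystyle\sum_{\QQ\ne\emptyset}2^{J(|\QQ|)}\,\PP(F_\QQ)^\theta\le2^{-\mu n^2}$.
\end{lemma}

\begin{proof}
Let $k\ge1$ be the size of a maximum matching in $\QQ$. We claim that
\begin{equation}\label{cost}
\PP(F_\QQ)\le2^{-\alpha^2kn^2/30}.
\end{equation}
Choose $l=\lceil k/10\rceil$ disjoint edges of $\QQ$ that have the same number of points in $X$. They cover at most $n/10+3$ vertices.

Suppose that they lie inside one part. For each of them, take the blocks whose defining pair avoids the covered vertices. This gives at least $ln^2/8$ pairwise disjoint blocks, so $\PP(F_\QQ)\le(7/8)^{ln^2/8}$.

Otherwise they have the form $x_iy_iz_i$ with $x_i\in X$ and $y_i,z_i\in Y$. At the cost of a factor $2^l$, we may assume that the pairs $x_iy_i$ are not light. Reveal the links of the $y_i$ in $\RR$. For $F_\QQ$ to hold, the link of each $z_i$ must have no edge inside $L_X(x_i,y_i)$. These links have not been revealed, so $\PP(F_\QQ)\le2^l2^{-l\alpha n(\alpha n-1)/2}$. In both cases \eqref{cost} follows.

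The $3k$ vertices of a maximum matching meet every edge of $\QQ$. So there are at most $(n2^{h(\mu)n^2})^{3k}\le2^{4h(\mu)kn^2}$ choices of $\QQ$ for a given $k$. Also $|\QQ|\le3\mu kn^2$, whence $J(|\QQ|)\le5\sqrt\mu\,kn^2$ by Lemma~\ref{J}(ii). As $\mu\ll\theta,\alpha$, the sum is at most
$$\sum_{k\ge1}2^{(4h(\mu)+5\sqrt\mu-\theta\alpha^2/30)kn^2}\le2^{-\mu n^2}.\qedhere$$
\end{proof}

If $\QQ=\emptyset$ is included, the sum is at most $2$.

\subsection{The tame edges}

The \emph{shadow graph} $G\subset X\times Y$ consists of the pairs of $X\times Y$ that lie in a tame edge. For any $G\subset X\times Y$ put $s=|G|$ and
$$t=t(G)=\sum_{x\in X}\binom{\deg_G(x)}2,\qquad u=u(G)=\sum_{y\in Y}\left[(a-1)\deg_G(y)-\binom{\deg_G(y)}2\right].$$
Given the shadow graph $G$, the set $\TT$ is a subset of a fixed set of $t$ triples. The number $u$ counts the consistent triples that contain a pair of $G$. From $u\ge s(a-1)/2$ and $t\le sb/2$ we get
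\begin{equation}\label{ut}
0.33sn\le u\le sn,\qquad t\le\min\Big\{0.17sn,\binom s2\Big\}.
\end{equation}
Furthermore,
\begin{equation}\label{lowdeg}
u\ge(2/3-\eps)sn\qquad\text{if }\deg_G(y)\le\eps n\text{ for all }y\in Y.
\end{equation}
There are at most $n^{2s}\le2^{\eps sn}$ graphs $G$ with $s$ edges.

Let $E_G$ be the event that all pairs of $G$ are light. It depends only on the $u$ triples above. When it holds, the restriction of $\RR$ to these triples is described by $s$ sets of size at most $\alpha n$. Hence $\PP(E_G)\le2^{h(\alpha)sn-u}\le2^{\eps sn-u}$. The $3$-graphs with given $\TT$ and $\QQ$ thus have weight at most
\begin{equation}\label{master}
\PP(E_G\cap F_\QQ)\le\PP(E_G)^{1-\theta}\,\PP(F_\QQ)^\theta\le2^{2\eps sn-u}\,\PP(F_\QQ)^\theta.
\end{equation}

\begin{lemma}\label{weights}
The $3$-graphs whose shadow graph has $s$ edges have weight at most $2^{1-sn/7}$. If $s\le\eps n$, they have weight at most $2^{1-(2/3-5\eps)sn}$. The $3$-graphs with a wild edge have weight at most $2^{1-\mu n^2}$.
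\end{lemma}

\begin{proof}
By \eqref{ut} and \eqref{lowdeg}, the sum $\sum_{|G|=s}2^{t+2\eps sn-u}$ is at most $2^{-sn/7}$, and it is at most $2^{-(2/3-5\eps)sn}$ if $s\le\eps n$. Now sum \eqref{master} over $\TT$ and $\QQ$, using Lemma~\ref{wild}.
\end{proof}

For Theorem~\ref{tail} we must show that the shadow graphs used in Section~\ref{lowtail} are essentially the best ones.

\begin{lemma}\label{shadow}
If $s\le\eps\mu n^2$, then $B(t,d)\le2^{u-J(d)+2\eps sn}$ for every integer $d$.
\end{lemma}

\begin{proof}
If $s\le\eps n$, then $t\le\binom s2=M(s)$, so $B(t,d)\le2^{2sn/3-J(d)}$ and \eqref{lowdeg} applies.

Let $s>\eps n$. Let $Y_1$ consist of the $\lceil\mu n\rceil+1$ vertices of $Y$ of largest degree in $G$. Put $G_0=G-Y_1$ and $s_0=|G_0|$. The vertices of $Y-Y_1$ have degree at most $s/(\mu n)\le\eps n$, so $u\ge u(G_0)\ge(2/3-\eps)s_0n$. Since $|Y-Y_1|\le b_0$, the superadditivity of $M$ gives $t(G_0)\le M(s_0)$.

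Of the $t$ triples supported by $G$, at most $t'=|Y_1|s\le2\mu sn$ meet $Y_1$. By Lemma~\ref{J}(i),
$$B(t,d)\le2^{t'}B(M(s_0),d-t')\le2^{t'+2s_0n/3-J(d)+J(t')}.$$
Here $2s_0n/3\le u+\eps sn$. By Lemma~\ref{J}(ii) and $s>\eps n$,
$$t'+J(t')\le6t'+2n\sqrt{t'}\le\big(12\mu+2\sqrt{2\mu/\eps}\big)sn\le\eps sn.\qedhere$$
\end{proof}

\subsection{Completing the proofs of Theorems \ref{main}, \ref{fixed} and \ref{tail}}

\noindent{\bf Proof of Theorems~\ref{main} and \ref{fixed}.}
Fix $d\ge1$, and consider the $T_5$-free $\HH$ with $D_\HH\ge d$. By Theorem~\ref{good} and Lemma~\ref{weights}, all but
$$O\big(2^{-(2/3-5\eps)(\sigma+1)n}\big)Z=o(W_d)$$
of them have a good partition with $\QQ=\emptyset$ and $s\le\sigma$. For these, $d\le|\TT|\le t\le\binom s2$ forces $s=\sigma$. If two vertices of $X$ had positive degree in $G$, we would have $t\le\binom{\sigma-1}2<d$. So $\TT=\TT(x,\Gamma)$ for some $x$ and some graph $\Gamma$ on $\sigma$ vertices.

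There are $n^{O(1)}$ such sets $\TT$ for each partition. After discarding a further $2^{-\Omega(n^2)}Z$ $3$-graphs, we may therefore assume that $\RR$ is rigid, and then $D_\HH=|\TT|$. Thus $I_d(n)\le(1+o(1))W_d$. Together with \eqref{lowfixed}, this proves Theorem~\ref{fixed}.

When $d=1$ we have $\sigma=2$, so all the remaining $3$-graphs have $|\TT|=1$. Hence $I(n)-S(n)\sim I_1(n)\sim W_1$. With the estimate for $\phi_1$ in Lemma~\ref{phi}, this is Theorem~\ref{main}. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{tail}.}
Write $J=J(d)$, so that $n\le J\le6\delta n^3$. As $\delta$ is small, Theorem~\ref{good} excludes at most $2^{-J}S(n)$ $3$-graphs. By Lemma~\ref{weights}, those with $s>7J/n$ have weight $O(2^{-J})$.

The rest have $s\le42\delta n^2\le\eps\mu n^2$. If $D_\HH\ge d$, then $|\TT|\ge d-|\QQ|$. By Lemmas~\ref{shadow} and \ref{J}(i), the number of choices for $\TT$, given $G$ and $\QQ$, is at most
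$$B(t,d-|\QQ|)\le2^{u-J+J(|\QQ|)+2\eps sn}.$$
By \eqref{master} and Lemma~\ref{wild}, these $3$-graphs have weight at most
$$\sum_{s\le7J/n}2^{5\eps sn-J}\sum_\QQ2^{J(|\QQ|)}\PP(F_\QQ)^\theta=O\big(2^{-(1-35\eps)J}\big).$$
So $I_{\ge d}(n)\le2^{-(1-36\eps)J}S(n)$. The lower bound was proved in Section~\ref{lowtail}, and the two special cases follow from Lemma~\ref{J}(iii). \qed

\subsection{Completing the proof of Theorem \ref{color}}

We use the notation of Section~\ref{lowcolor}. Put $\beta_0=(2/9-\mu)n^2$, so that $\beta(e)\ge\beta_0$ for every triple $e$ inside a part.

\begin{lemma}\label{two}
If $\QQ$ contains a triple $e$ inside a part and another triple $e'$, then $\PP(F_\QQ)\le2^{-c\beta_0-\alpha^2n^2/4}$.
\end{lemma}

\begin{proof}
Suppose that $e'$ lies in the same part as $e$. There are $\beta(e)-O(n)$ pairs that define a block of both triples. For each such pair, independently, $\RR$ contains neither block with probability $3/4+2^{-|e\cup e'|}\le13/16$. So $\PP(F_\QQ)\le(13/16)^{\beta_0-O(n)}$, which suffices because $13/16<7/8$.

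Suppose that $e'$ lies in the other part. All but $O(n)$ of its blocks avoid the vertices of $e$, and these are disjoint from the blocks of $e$. So $\PP(F_\QQ)\le2^{-2c\beta_0+O(n)}$.

Finally, suppose that $e'$ meets both parts. If $F_\QQ$ holds, then $e'$ contains a pair that is not light. So for some $z\in Y$ and some $A\subset X$ of size $\lceil\alpha n\rceil$, all $w=\binom{|A|}2$ triples $xx'z$ with $x,x'\in A$ are absent from $\RR$. At most $w$ blocks of $e$ contain one of these triples. Hence $\PP(F_\QQ)\le n2^n2^{-w-c(\beta_0-w)}$, which suffices because $c<1/5$.
\end{proof}

By Theorem~\ref{good} and \eqref{V}, we need only count the non-$2$-colorable $\HH$ that have a good partition. For such an $\HH$, some $e\in\QQ$ lies inside a part, and $F_\QQ\subset K_e$. At most $u$ blocks of $e$ meet the $u$ triples on which $E_G$ depends. Therefore
\begin{equation}\label{joint}
\PP(E_G\cap K_e)\le2^{\eps sn-u-c(\beta(e)-u)}\le2^{-c\beta(e)+\eps sn-0.8u}.
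\end{equation}
Also, by \eqref{ut} and \eqref{lowdeg},
\begin{equation}\label{sum}
\sum_{|G|=s}2^{t+2\eps sn-0.8u}\le\begin{cases}2^{-sn/12}&\text{for all }s,\\2^{-sn/2}&\text{for }s\le\eps n.\end{cases}
\end{equation}

\medskip\noindent{\bf Case 1: $|\QQ|\ge2$.}
For $s>\alpha n/10$ we use $\PP(E_G\cap F_\QQ)\le\PP(E_G\cap K_e)^{1-\theta}\PP(F_\QQ)^\theta$. By \eqref{joint}, \eqref{sum} and Lemma~\ref{wild}, these $3$-graphs have weight $O(2^{-c\beta_0+\theta n^2-\alpha n^2/120})$.

For $s\le\alpha n/10$ there are at most $2^{\alpha^2n^2/200+O(n\log n)}$ choices of $\TT$ in all. Lemmas~\ref{wild} and \ref{two} show that the sum of $\PP(F_\QQ)$ over the relevant $\QQ$ is at most $2^{-(1-\theta)(c\beta_0+\alpha^2n^2/4)}$.

The total weight in this case is thus at most $2^{-c\beta_0-\alpha^2n^2/10}$. Since $V\ge2^{-2cn^2/9-O(n)}Z$ and $\mu\ll\alpha$, this accounts for $o(V)$ $3$-graphs.

\medskip\noindent{\bf Case 2: $\QQ=\{e\}$ and $e\subset X$.}
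Each $x\in e$ lies in a tame edge, for otherwise $(X-x,Y\cup\{x\})$ would be a proper $2$-coloring. So $s\ge6$. By \eqref{joint} and \eqref{sum}, the number of these $3$-graphs, over all $P$, is at most
$$O(n^32^{-3n})\sum_{a\ \mathrm{balanced}}\binom na2^{\psi_X(a)},\qquad\text{where }\psi_X(a)=N_a-c(a-3)(n-a).$$
We have $\psi_X(a+1)-\psi_X(a)=\frac a2(2n-3a-1)+c(2a-n-2)$, and for balanced $a$ the last term lies in $(0,a/2)$. So $\psi_X$ is maximized at $a=\lceil2n/3\rceil$. For this $a$,
$$\psi_X(a)-\psi_Y(a)=c\Big(\frac{a(a-2b-1)}2+3b\Big)\le\frac n2\qquad\text{and}\qquad2^{\psi_Y(a)}\le V.$$
This case therefore contributes $O(n^32^{-3n/2})V=o(V)$.

\medskip\noindent{\bf Case 3: $\QQ=\{e\}$ and $e\subset Y$.}
At most $V$ of these $3$-graphs have $\TT=\emptyset$. By \eqref{joint} and \eqref{sum}, at most $V\sum_{s\ge2}2^{-sn/12}=o(V)$ have $\TT\ne\emptyset$.

\medskip
Altogether there are at most $(1+o(1))V$ $T_5$-free $3$-graphs on $[n]$ that are not $2$-colorable. This matches the lower bound of Section~\ref{lowcolor}, and \eqref{V} completes the proof. \qed

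\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} {\bf 28} (2015), 669--709.

\bibitem{BMSW} J.~Balogh, R.~Morris, W.~Samotij and L.~Warnke, The typical structure of sparse $K_{r+1}$-free graphs, \emph{Trans. Amer. Math. Soc.} {\bf 368} (2016), 6439--6485.

\bibitem{BM} J.~Balogh and D.~Mubayi, Almost all triple systems with independent neighborhoods are semi-bipartite, \emph{J. Combin. Theory Ser. A} {\bf 118} (2011), 1494--1518; arXiv:1002.1925.

\bibitem{BM2} J.~Balogh and D.~Mubayi, Almost all triangle-free triple systems are tripartite, \emph{Combinatorica} {\bf 32} (2012), 143--169.

\bibitem{EKR} P.~Erd\H os, D.~J.~Kleitman and B.~L.~Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie} (Rome, 1973), Vol.~II, Accad. Naz. Lincei, Rome, 1976, 19--27.

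\bibitem{FPS} Z.~F\"uredi, O.~Pikhurko and M.~Simonovits, On triple systems with independent neighbourhoods, \emph{Combin. Probab. Comput.} {\bf 14} (2005), 795--813.

\bibitem{JPP} M.~Jenssen, W.~Perkins and A.~Potukuchi, On the evolution of structure in triangle-free graphs, arXiv:2312.09202.

\bibitem{MR} D.~Mubayi and V.~R\"odl, On the Tur\'an number of triple systems, \emph{J. Combin. Theory Ser. A} {\bf 100} (2002), 136--152.

\bibitem{NR} B.~Nagle and V.~R\"odl, The asymptotic number of triple systems not containing a fixed one, \emph{Discrete Math.} {\bf 235} (2001), 271--290.

\bibitem{OPT} D.~Osthus, H.~J.~Pr\"omel and A.~Taraz, For which densities are random triangle-free graphs almost surely bipartite?, \emph{Combinatorica} {\bf 23} (2003), 105--150.

\bibitem{PS} Y.~Person and M.~Schacht, Almost all hypergraphs without Fano planes are bipartite, in \emph{Proc. 20th ACM-SIAM Symposium on Discrete Algorithms} (2009), 217--226.

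\bibitem{PSS} H.~J.~Pr\"omel, T.~Schickinger and A.~Steger, A note on triangle-free and bipartite graphs, \emph{Discrete Math.} {\bf 257} (2002), 531--540.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.} {\bf 201} (2015), 925--992.

\end{thebibliography}
\end{document}
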